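\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\pay}{\mathrm{pay}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\bN}{\beta_{\mathrm N}}
\newcommand{\bW}{\beta_{\mathrm W}}

\title{A Better-than-$3$ Approximation for Facility Leasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In metric facility leasing, clients appear over time, and each must be connected to a facility that is under lease when it appears. Nagarajan and Williamson gave a $3$-approximation for the offline problem in 2008. The algorithms that later determined the approximability of ordinary facility location do not directly apply, because a lease that serves one client can be useless to its neighbor.

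We give a deterministic polynomial-time $2.59$-approximation for any number of lease types with arbitrary lengths. The ratio improves to $2.31$ when each length divides the next. Both bounds hold against the natural LP relaxation, and both extend to the version with penalties.

The proof has two new parts. The first makes the time windows laminar at a loss of $1+1/\ln 2$ in leasing cost. The second is a primal-dual algorithm for laminar windows in which clients use two bidding functions with different slopes.
\end{abstract}

\section{Introduction}

An instance of \emph{metric facility leasing} consists of a set $\cF$ of sites and a set $\cD$ of $n$ clients in a metric space with distance $d$. Client $j$ appears at time $t_j$. There are $K$ lease types. A lease of type $k$ at site $i$ costs $f_{ik}$, may start at any time, and lasts $\ell_k$ time units. Every client is connected to a site that is under lease at time $t_j$. The goal is to minimize the leasing cost plus the sum of the connection distances. We study the offline problem, in which all clients are known in advance.

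If all clients appear at once, this is uncapacitated facility location (UFL). For UFL, a long sequence of primal-dual, greedy and LP-rounding algorithms, including \cite{JV01,JMM03,MYZ06,Li13}, reached the ratio $1.488$. Recent work on iterative rounding \cite{BGH26,OAI26,HMM26} then matched the hardness threshold $1.463\ldots$ of Guha and Khuller \cite{GK99}.

Much less is known for leasing. Anthony and Gupta \cite{AG07} introduced the problem and obtained an $O(K)$-approximation through multistage stochastic optimization. Nagarajan and Williamson \cite{NW13} removed the dependence on $K$. They run the dual ascent of Jain and Vazirani \cite{JV01}, select non-conflicting leases from longest to shortest, and buy three consecutive copies of each selected lease. The result is a $3$-approximation. De Lima, San Felice and Lee \cite{LSL16} obtained the same ratio when a client may be left unserved for a penalty.

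To our knowledge, neither bound has been improved. In both analyses the factor $3$ arises twice: tripling puts it on the leasing cost, and the triangle inequality puts it on the connection cost. Trading one cost against the other in the usual way therefore does not help. We show that the factor $3$ can nevertheless be beaten.

\subsection{Our Contribution}

\begin{theorem}[See Theorem~\ref{thm:full} for the full version]\label{thm:main}
There is a deterministic polynomial-time $2.59$-approximation algorithm for metric facility leasing, with or without penalties. If each lease length divides the next larger one, the ratio is $2.31$. Both ratios are measured against the natural LP relaxation.
\end{theorem}

The number of lease types is part of the input, and times and lengths are rational numbers given in binary. The algorithm has three steps.

\begin{enumerate}
\item[(i)] \emph{Laminar windows.} For each lease type we cut the time axis into cells that one lease of that type can cover. Any two cells are nested or disjoint. On average, a lease of the LP solution meets at most $1+1/\ln2<2.443$ cells. This replaces tripling.
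\item[(ii)] \emph{Two bidding functions.} We buy cells by a primal-dual algorithm. A narrow bid determines the budgets and guarantees every client a nearby lease. A wide bid lets a client also support leases just beyond its dual radius.
\item[(iii)] \emph{Augmentation.} We greedily add leases of the original instance. These need not be aligned with the cells, so they avoid the loss in (i).
\end{enumerate}

Steps (i) and (iii) with the classical bid already give $2.641$. Step (ii) lowers this to $2.59$. We do not determine the approximation threshold: the best lower bound we know is still the $1.463$ inherited from UFL.

\subsection{Further Related Work}

\paragraph{Leasing.}
Meyerson \cite{Mey05} introduced leasing through the parking permit problem. Rounding the lengths and aligning the start times at a constant loss is standard in this area \cite{Mey05,AG07}. To bring that loss below $3$ we choose the geometric scale at random, a device familiar from, for example, minimum latency \cite{GoK98}. Scanning leases from longest to shortest is due to Nagarajan and Williamson \cite{NW13}.

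\paragraph{Bids and dual fitting.}
Our budgets come from a variant of the dual ascent in \cite{JV01}, with penalties handled as in \cite{CKMN01}. The resulting guarantee, an open facility within twice the radius, is the one known from \cite{JV01,MP03}. Bids of the form $[\alpha-\gamma d]^+$ were used for $k$-means by Charikar et al.\ \cite{CCG26} and for $k$-median by Buhai et al.\ \cite{BCF26}. We also use a technique of the latter paper: a client is charged for what it actually spends, which can be less than its budget.

\paragraph{Greedy augmentation.}
Step (iii) is the procedure of \cite{GK99,CG05,MYZ06}. We need a client-by-client form of its guarantee and include the short proof.

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:laminar} constructs the laminar windows. Section~\ref{sec:alg} motivates and describes the primal-dual algorithm and proves its basic properties. Section~\ref{sec:analysis} bounds the cost and proves Theorem~\ref{thm:main}.

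\section{Preliminaries}\label{sec:prelim}

Write $[a]^+=\max\{a,0\}$. A \emph{lease} is a triple $L=(i,k,s)$. It costs $f_L=f_{ik}\ge0$ and is \emph{available} to client $j$ if $t_j\in[s,s+\ell_k)$. We put $d(j,L)=d(j,i)$. A lease can be delayed until the first client time in its interval without losing any client. We therefore consider only leases with $s\in\{t_j:j\in\cD\}$, of which there are at most $|\cF|Kn$. In particular, our results cover the model with integer time steps.

Each client has a penalty $\pi_j\in[0,\infty]$. The problem without penalties is the case $\pi_j=\infty$. For a set $S$ of leases, let
\[
c_j(S)=\min\Bigl\{\pi_j,\ \min_{L\in S\text{ available to }j}d(j,L)\Bigr\},\qquad
\cost(S)=f(S)+\sum_{j\in\cD}c_j(S),
\]
where $f(S)=\sum_{L\in S}f_L$ and an empty minimum is $\infty$.

\paragraph{The LP relaxation.}
A \emph{fractional solution} is a nonnegative vector $(x,y,z)$ with
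\[
z_j+\sum_L x_{jL}=1\quad\text{for all }j,\qquad x_{jL}\le y_L\quad\text{for all }j,L.
\]
Here $x_{jL}=0$ unless $L$ is available to $j$, and $z_j=0$ if $\pi_j=\infty$. Its leasing cost and service cost are
\[
F=\sum_Lf_Ly_L,\qquad C=\sum_{j,L}d(j,L)\,x_{jL}+\sum_{j:\pi_j<\infty}\pi_jz_j .
\]
The natural LP minimizes $F+C$. It has polynomial size, and its value is at most the optimum. From now on we fix a rational fractional solution $(x,y,z)$.

\section{Laminar Time Windows}\label{sec:laminar}

\begin{definition}[Grid system]
A \emph{grid system} consists of an offset $\sigma$ and spacings $\lambda_k\in(0,\ell_k]$, one for each type, such that of any two spacings one is an integer multiple of the other. The \emph{cells of type $k$} are the intervals $[\sigma+a\lambda_k,\sigma+(a+1)\lambda_k)$ for $a\in\mathbb Z$.
\end{definition}

If two cells intersect, the longer contains the shorter. For a lease $L=(i,k,s)$, write $\ell_L=\ell_k$, $\lambda_L=\lambda_k$, and let $I_L$ be the open interval $(s,s+\ell_k)$. The number of cells of type $k$ that meet $[s,s+\ell_k)$ is
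\[
N_L=1+\bigl|(\sigma+\lambda_L\mathbb Z)\cap I_L\bigr| .
\]
Set $\mu=2$ if each lease length divides the next larger one, and $\mu=1+1/\ln2$ otherwise.

\begin{lemma}\label{lem:grid}
A grid system with $\sum_Lf_Ly_LN_L\le\mu F$ can be computed in deterministic polynomial time.
\end{lemma}

\begin{proof}
Let $g_L=f_Ly_L$. We first find spacings with
\begin{equation}\label{eq:spacing}
\sum_Lg_L\,\frac{\ell_L}{\lambda_L}\le(\mu-1)F .
\end{equation}
In the divisible case, take $\lambda_k=\ell_k$. Otherwise, for $u>0$ let $\lambda_k(u)$ be the largest number of the form $2^au$, $a\in\mathbb Z$, that is at most $\ell_k$. If $\log_2u$ is uniform in $[0,1)$, then so is $\log_2(\ell_k/\lambda_k(u))$. Hence
\[
\mathbb E\Bigl[\frac{\ell_k}{\lambda_k(u)}\Bigr]=\int_0^12^\xi\,d\xi=\frac1{\ln2},
\]
and some $u$ satisfies \eqref{eq:spacing}. Increase this $u$ until $\lambda_k(u)=\ell_k$ for some $k$. No spacing decreases on the way. Thus one of the $K$ choices $u\in\{\ell_1,\dots,\ell_K\}$ satisfies \eqref{eq:spacing}.

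We choose the offset by conditional expectations. Let $\Lambda_1<\dots<\Lambda_H$ be the distinct spacings, and define
\[
\Psi_h(\sigma)=\sum_{L:\lambda_L\le\Lambda_h}g_L\,\bigl|(\sigma+\lambda_L\mathbb Z)\cap I_L\bigr|
+\sum_{L:\lambda_L>\Lambda_h}g_L\,\frac{\Lambda_h}{\lambda_L}\,\bigl|(\sigma+\Lambda_h\mathbb Z)\cap I_L\bigr| .
\]
The average of $\Psi_1$ over $[0,\Lambda_1)$ is the left side of \eqref{eq:spacing}. Let $\sigma_1$ minimize $\Psi_1$.

Given $\sigma_h$, consider the offsets $\sigma_h+a\Lambda_h$ for integers $0\le a<\Lambda_{h+1}/\Lambda_h$. They all define the same grids for spacings up to $\Lambda_h$. Their grids of spacing $\Lambda_{h+1}$ partition $\sigma_h+\Lambda_h\mathbb Z$. So the average of $\Psi_{h+1}$ over these offsets is $\Psi_h(\sigma_h)$. Let $\sigma_{h+1}$ minimize $\Psi_{h+1}$ among them. With $\sigma=\sigma_H$,
\[
\sum_Lg_LN_L=F+\Psi_H(\sigma_H)\le F+\Psi_1(\sigma_1)\le\mu F .
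\]

Each minimization takes polynomial time. When we choose $\sigma_h$, the terms with $\lambda_L<\Lambda_h$ are the same for all candidates. Every other term changes only at offsets congruent modulo $\Lambda_h$ to an endpoint of $I_L$. It suffices to test the candidates at these breakpoints and one candidate, if there is any, in each gap between them.
\end{proof}

\paragraph{Pieces.}
Fix the grid system of Lemma~\ref{lem:grid}. A \emph{piece} is a triple $q=(i,k,Q)$, where $Q$ is a cell of type $k$ that contains a client time. It costs $f_q=f_{ik}$ and is available to the clients in $\cD(q)=\{j:t_j\in Q\}$. Distances to $q$ are distances to its site $i$. There are at most $|\cF|Kn$ pieces.

To \emph{open} $q$ is to buy the lease of type $k$ at $i$ that starts at the first client time in $Q$. Since $\lambda_k\le\ell_k$, this lease is available to all of $\cD(q)$.

\section{A Primal-Dual Algorithm with Two Bids}\label{sec:alg}

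\subsection{Motivation for Two Bidding Functions}

The greedy algorithm of \cite{JMM03}, in which connected clients withdraw their bids, fails for leasing even on a single point. Let a lease of length $m$ cost $1$ and a lease of length $1$ cost $1/3$. Let $2^t$ clients appear at time $t$, for $t=1,\dots,m$. The short lease at time $m$ is paid for first, and its clients withdraw. The same then happens at time $m-1$, and so on. The algorithm pays $m/3$, while the optimum is at most $1$. We therefore fix all budgets before opening anything, as in \cite{JV01}.

Such an algorithm gives each client a radius $\alpha$ and an open piece within distance $3\alpha$. Suppose the LP serves the client at distance $d$. For any $w\in(0,1)$, augmentation replaces the bound $3\alpha$ by
\begin{equation}\label{eq:worst}
3w\alpha+(1-w)d
\end{equation}
at an additional leasing cost of $F\ln(1/w)$. The natural budget is thus $3w\alpha$, and the classical bid is $3w[\alpha-d]^+$. A client with $d=\alpha$ bids nothing and costs $(1+2w)d$. This leads to the ratio $\max\{\mu+\ln(1/w),\,1+2w\}$, whose minimum is about $2.641$ for $\mu=1+1/\ln2$.

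To get a ratio $\rho<1+2w$, a client should bid the amount by which \eqref{eq:worst} exceeds $\rho d$. That bid reaches beyond distance $\alpha$, and using it throughout would spoil the bound $3\alpha$. While fixing the budgets, we use it only for pieces whose own radius is noticeably larger than $\alpha$. For the other pieces the analysis will use a dichotomy. Either an open piece is close, and the client is far from the worst case \eqref{eq:worst}. Or no open piece is close, and the fact that the piece was rejected bounds the wide bids.

\subsection{The Algorithm}

\begin{definition}[Admissible parameters]\label{def:adm}
For rationals $0<w<1<\rho$, set
\[
\gamma=\rho-1+w,\qquad\theta=\frac{3w}{\gamma},\qquad\zeta=3w(\theta-1),\qquad\eta=\gamma-1-\zeta,\qquad\kappa=1.64 .
\]
The pair $(w,\rho)$ is \emph{admissible} if
\[
\text{(A1) }3w\le\rho<1+2w,\quad
\text{(A2) }\eta\ge0,\quad
\text{(A3) }w\kappa\theta\le\rho-1,\quad
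\text{(A4) }3w-\eta\theta\le\rho(\kappa-\theta).
\]
\end{definition}

Fix an admissible pair. By (A1) we have $\gamma<3w$, so $\theta>1$, $\zeta>0$ and $\eta<\rho$. The \emph{narrow} and \emph{wide} bids are
\[
\bN(\alpha,d)=3w[\alpha-d]^+,\qquad\bW(\alpha,d)=[3w\alpha-\gamma d]^+ .
\]
Then $\bN\le\bW$. The narrow bid is positive exactly when $d<\alpha$, and the wide bid exactly when $d<\theta\alpha$.

\paragraph{Phase 1: budgets.}
A clock $\tau$, unrelated to the time axis of the instance, increases from $0$. Each client has $\alpha_j=\tau$ until it \emph{freezes}, and $\alpha_j$ is constant afterwards. At clock value $\tau$, each $j\in\cD(q)$ \emph{pledges} to the piece $q$ the amount
\[
\bW(\alpha_j,d(j,q))\quad\text{if }\theta\alpha_j\le\tau,\qquad\qquad
\bN(\alpha_j,d(j,q))\quad\text{otherwise}.
\]
Pledges are nondecreasing and right-continuous in $\tau$. Let $\tau_q$ be the first clock value at which the pledges to $q$ total at least $f_q$, and let $\tau_q=\infty$ if there is none. Client $j$ freezes as soon as $\tau=\pi_j$, or $\tau\ge\max\{\tau_q,d(j,q)\}$ for some piece $q$ available to $j$. The clock keeps running after the last client freezes, until the pledges stop changing. Nothing is opened in this phase.

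\paragraph{Phase 2: opening pieces.}
From now on $\alpha_j$ is the final value from Phase~1. Let $r_j$ be the current distance from $j$ to the nearest open piece available to it, initially $\infty$. Scan all pieces in order of nonincreasing cell length. When $q$ is scanned, each $j\in\cD(q)$ bids
\[
b_{jq}=\begin{cases}
\bW(\alpha_j,d(j,q))&\text{if }r_j>\theta\alpha_j,\\
\zeta\alpha_j&\text{if }\alpha_j<r_j\le\theta\alpha_j\text{ and }d(j,q)\le\alpha_j,\\
0&\text{otherwise.}
\end{cases}
\]
If $\sum_{j\in\cD(q)}b_{jq}\ge f_q$, open $q$ and let every client pay its bid. Let $S_0$ be the set of leases bought in this phase.

\paragraph{Phase 3: augmentation.}
Start with $S=S_0$. For a lease $L$ of the original instance, let
\[
\gain(L)=\sum_j\bigl(c_j(S)-c_j(S\cup\{L\})\bigr).
\]
While some lease has $\gain(L)>f_L$, add one such lease with the largest ratio $\gain(L)/f_L$. The ratio is $\infty$ when $f_L=0$. Output $S$.

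\medskip
All three phases take polynomial time. In Phase~1, every client eventually freezes, since otherwise its own pledges would grow without bound. Each pledge is piecewise linear with at most three breakpoints, namely $d(j,q)$, $\alpha_j$ and $\theta\alpha_j$. The phase can therefore be simulated event by event.

\subsection{Properties of the Algorithm}

The freezing rule gives the following.

\begin{observation}\label{obs:freeze}
Every client $j$ has $\alpha_j\le\pi_j$, and $\alpha_j\le\max\{\tau_q,d(j,q)\}$ for every piece $q$ available to $j$. At least one of these inequalities is an equality. In particular, if $j\in\cD(q)$ and $d(j,q)<\alpha_j$, then $\alpha_j\le\tau_q$.
\end{observation}

Pledges can jump, so their total at $\tau_q$ may exceed $f_q$. For an upper bound we look just before $\tau_q$. For $j\in\cD(q)$ define
\[
a_{jq}=\bW(\alpha_j,d(j,q))\quad\text{if }\theta\alpha_j<\tau_q,\qquad\qquad
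a_{jq}=\bN(\alpha_j,d(j,q))\quad\text{otherwise}.
\]

\begin{lemma}[No overpledging]\label{lem:pledge}
For every piece $q$, we have $\sum_{j\in\cD(q)}a_{jq}\le f_q$.
\end{lemma}

\begin{proof}
If $\tau_q=0$, then every $j\in\cD(q)$ has $\alpha_j\le d(j,q)$, and so $a_{jq}=0$. Otherwise let $\tau$ increase to $\tau_q$ from below. The pledges total less than $f_q$ throughout, so it suffices to show that the pledge of $j$ has limit at least $a_{jq}$.

If $\theta\alpha_j<\tau_q$, the pledge eventually equals $a_{jq}$. If $\theta\alpha_j\ge\tau_q$ and $a_{jq}>0$, then $d(j,q)<\alpha_j$, and so $\alpha_j\le\tau_q$. The pledge is at least $\bN(\min\{\tau,\alpha_j\},d(j,q))$, which tends to $a_{jq}$.
\end{proof}

Consider the moment just after $q=(i,k,Q)$ is scanned. Let $\Delta_q$ be the distance from $i$ to the nearest open piece whose cell contains $Q$. Every open piece has a cell at least as long as $Q$. By laminarity, it is available to a client of $\cD(q)$ if and only if its cell contains $Q$. Hence, at this moment,
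\begin{equation}\label{eq:lip}
\Delta_q-d(j,q)\ \le\ r_j\ \le\ \Delta_q+d(j,q)\qquad\text{for all }j\in\cD(q).
\end{equation}
If $q$ is opened, then $\Delta_q=0$. If it is not, then \eqref{eq:lip} holds for the values $r_j$ that determined the bids on $q$.

Let $r_j^\star$ be the value of $r_j$ at the end of Phase~2, and put $D_j=\min\{r_j^\star,\pi_j\}$. Then $c_j(S_0)\le D_j$.

\begin{lemma}[Nearby open pieces]\label{lem:backup}
Every piece has $\Delta_q\le2\tau_q$. Every client has $D_j\le3\alpha_j$.
\end{lemma}

\begin{proof}
Suppose $\Delta_q>2\tau_q$. Then $\tau_q$ is finite and $q$ was not opened. We show that each $j\in\cD(q)$ bid at least its pledge at clock value $\tau_q$. These pledges total at least $f_q$, so this is a contradiction.

Write $d=d(j,q)$ and assume that the pledge is positive. By \eqref{eq:lip}, the client had $r_j>2\tau_q-d$ when it bid.

If the pledge is wide, then $j$ was already frozen and $d<\theta\alpha_j\le\tau_q$. So $r_j>\theta\alpha_j$, and the bid equals the pledge.

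If the pledge is narrow, then $d<\alpha_j$. By Observation~\ref{obs:freeze} we have $\alpha_j\le\tau_q$, so the pledge is $3w(\alpha_j-d)$ and $r_j>2\alpha_j-d>\alpha_j$. If $r_j>\theta\alpha_j$, the bid is wide and hence at least the pledge. Otherwise the bid is $\zeta\alpha_j$. In this case $2\alpha_j-d<\theta\alpha_j$, so the pledge is less than $3w(\theta-1)\alpha_j=\zeta\alpha_j$.

The second claim is clear if $\alpha_j=\pi_j$. Otherwise some piece $q$ available to $j$ has $\max\{\tau_q,d(j,q)\}=\alpha_j$. Then \eqref{eq:lip} gives $r_j^\star\le2\tau_q+d(j,q)\le3\alpha_j$.
\end{proof}

\paragraph{Payments.}
Let $\pay_j$ be the total amount paid by $j$ in Phase~2. By the opening rule,
\begin{equation}\label{eq:paid}
f(S_0)\le\sum_j\pay_j .
\end{equation}
A client that pays anything stays within its budget $3w\alpha_j$, even counting its connection. It also saves an amount proportional to the distance at which it was first served.

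\begin{lemma}[Savings]\label{lem:pay}
If $r_j^\star>\theta\alpha_j$, then $\pay_j=0$. If $r_j$ takes a value $r\le\theta\alpha_j$ at some moment of Phase~2, then
\[
\pay_j+D_j\le3w\alpha_j-\eta r .
\]
\end{lemma}

\begin{proof}
While $r_j>\theta\alpha_j$, the client bids only on pieces within distance $\theta\alpha_j$. It pays nothing until such a piece is opened. This proves the first claim.

For the second, let $r'$ be the first value of $r_j$ that is at most $\theta\alpha_j$. Then $r'\ge r$ and $D_j\le r'$. The client pays $3w\alpha_j-\gamma r'$ for the piece that sets $r_j=r'$. Any later payment equals $\zeta\alpha_j$ and moves $r_j$ from above $\alpha_j$ to at most $\alpha_j$. So there is at most one later payment, and it requires $\alpha_j<r'$. Therefore
\[
\pay_j+D_j\le(3w\alpha_j-\gamma r')+\zeta r'+r'=3w\alpha_j-\eta r'\le3w\alpha_j-\eta r,
\]
where the last step uses (A2).
\end{proof}

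\section{Approximation Guarantees}\label{sec:analysis}

\begin{theorem}\label{thm:full}
For every admissible pair $(w,\rho)$ and every rational fractional solution with costs $F$ and $C$, the algorithm outputs a set $S$ of leases with
\[
\cost(S)\le\Bigl(\mu+\ln\frac1w\Bigr)F+\rho\,C .
\]
\end{theorem}

We first bound the cost after Phase~3 by a sum of charges to the clients. We then compare these charges with the fractional solution, one piece at a time.

\subsection{The Cost after Augmentation}

For $d\in[0,\infty]$, the \emph{charge} of client $j$ at distance $d$ is
\[
h_j(d)=\pay_j+wD_j+(1-w)\min\{D_j,d\} .
\]
Note that $h_j(d)\le h_j(\infty)=\pay_j+D_j$.

\begin{lemma}\label{lem:aug}
The output $S$ satisfies
\[
\cost(S)\le F\ln\frac1w+\sum_j\Bigl(z_jh_j(\infty)+\sum_Lx_{jL}\,h_j(d(j,L))\Bigr).
\]
\end{lemma}

\begin{proof}
Let
\[
C'=\sum_j\Bigl(z_jD_j+\sum_Lx_{jL}\min\{D_j,d(j,L)\}\Bigr).
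\]
For the current set $S$ in Phase~3, let $X=\sum_jc_j(S)-C'$. Since $c_j(S)\le D_j$ and $x_{jL}\le y_L$,
\begin{equation}\label{eq:gain}
X\le\sum_{j,L}x_{jL}\,[c_j(S)-d(j,L)]^+\le\sum_Ly_L\,\gain(L).
\end{equation}

Fix any $\hat F>F$. Define $\varphi(X)=X$ for $X\le\hat F$, and $\varphi(X)=\hat F+\hat F\ln(X/\hat F)$ for $X>\hat F$. This function is increasing, concave and differentiable.

We claim that $f(S)+\varphi(X)$ never increases. This is clear when the added lease $L$ has cost $0$. Otherwise let $R=\gain(L)/f_L>1$. By the choice of $L$, every lease $L'$ has $\gain(L')\le Rf_{L'}$. So \eqref{eq:gain} gives $X\le R\hat F$, and hence $\varphi'(X)\ge1/R$. Adding $L$ lowers $X$ by $\gain(L)$. By concavity, it lowers $\varphi(X)$ by at least $\gain(L)/R=f_L$. This proves the claim.

At termination every lease has $\gain(L)\le f_L$, so $X\le F$ and $\varphi(X)=X$. Let $X_0\le\sum_jD_j-C'$ be the initial value of $X$. The tangent to $\varphi$ at $\hat F/w$ gives $\varphi(X_0)\le wX_0+\hat F\ln(1/w)$. Therefore
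\[
\cost(S)\le f(S_0)+\varphi(X_0)+C'\le f(S_0)+w\sum_jD_j+(1-w)C'+\hat F\ln\frac1w .
\]
Now apply \eqref{eq:paid} and let $\hat F$ decrease to $F$.
\end{proof}

\subsection{Charging the Clients of a Piece}

The next lemma is the core of the analysis. Depending on how close the open pieces are, it uses either the pledges from Phase~1 or the bids from Phase~2.

\begin{lemma}\label{lem:charge}
For every piece $q$ there are numbers $v_{jq}\ge0$, for $j\in\cD(q)$, such that
\[
\sum_{j\in\cD(q)}v_{jq}\le f_q
\qquad\text{and}\qquad
h_j(d(j,q))\le\rho\,d(j,q)+v_{jq}\quad\text{for all }j\in\cD(q).
\]
\end{lemma}

\begin{proof}
For a client $j\in\cD(q)$, write $\alpha=\alpha_j$ and $d=d(j,q)$. We start with two bounds that do not depend on the case.

First, by Lemma~\ref{lem:pay} and (A2),
\begin{equation}\label{eq:served}
h_j(d)\le3w\alpha\qquad\text{if }r_j^\star\le\theta\alpha .
\end{equation}
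If instead $r_j^\star>\theta\alpha$, then $\pay_j=0$, and $D_j\le3\alpha$ by Lemma~\ref{lem:backup}. So every client has $h_j(d)\le3w\alpha+(1-w)d$. Since $\rho-\gamma=1-w$, this gives
\begin{equation}\label{eq:wide}
h_j(d)\le\rho d+\bW(\alpha,d).
\end{equation}
Thus the required inequality holds whenever $v_{jq}$ is the wide bid.

\paragraph{Case 1: $\tau_q=\infty$ or $\Delta_q\le\kappa\tau_q$.}
Take $v_{jq}=a_{jq}$. The sum is at most $f_q$ by Lemma~\ref{lem:pledge}. If $\theta\alpha<\tau_q$, then $v_{jq}$ is wide and \eqref{eq:wide} applies. So assume $\tau_q\le\theta\alpha$, in which case $v_{jq}=3w[\alpha-d]^+$.

If $r_j^\star\le\theta\alpha$, then \eqref{eq:served} and $3w\le\rho$ give
\[
h_j(d)\le3wd+3w[\alpha-d]^+\le\rho d+v_{jq}.
\]
Otherwise $\pay_j=0$, and \eqref{eq:lip} gives $D_j\le\Delta_q+d\le\kappa\theta\alpha+d$. By (A3),
\[
h_j(d)\le w\kappa\theta\alpha+d\le(\rho-1)\alpha+d=\rho d+(\rho-1)(\alpha-d)\le\rho d+v_{jq}.
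\]
The last step uses $0<\rho-1<3w$, which follows from (A1).

\paragraph{Case 2: $\tau_q<\infty$ and $\Delta_q>\kappa\tau_q$.}
Take $v_{jq}=b_{jq}$. Since $\Delta_q>0$, the piece $q$ was not opened, so the sum is less than $f_q$. Let $r$ be the value of $r_j$ when $q$ was scanned. If $r>\theta\alpha$, then $v_{jq}$ is wide and \eqref{eq:wide} applies.

So assume $r\le\theta\alpha$. Lemma~\ref{lem:pay} gives $h_j(d)\le3w\alpha-\eta r$. We show that this is at most $\rho d$. For $d\ge\alpha$ it follows from (A1) and (A2). For $d<\alpha$, Observation~\ref{obs:freeze} gives $\tau_q\ge\alpha$, and then \eqref{eq:lip} gives $d\ge\Delta_q-r\ge\kappa\alpha-r$. Using $\eta<\rho$, $r\le\theta\alpha$ and (A4),
\[
\rho d+\eta r\ \ge\ \rho\kappa\alpha-(\rho-\eta)r\ \ge\ \bigl(\rho(\kappa-\theta)+\eta\theta\bigr)\alpha\ \ge\ 3w\alpha .
\]
This completes the second case.
\end{proof}

\subsection{Proofs of the Main Theorems}

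\begin{proof}[Proof of Theorem~\ref{thm:full}]
Fix a lease $L=(i,k,s)$. The clients to which it is available lie in at most $N_L$ cells of type $k$. Each such cell $Q$ defines a piece $q=(i,k,Q)$ with the same site and the same cost as $L$. Apply Lemma~\ref{lem:charge} to each of these pieces. Since $v_{jq}\ge0$ and $x_{jL}\le y_L$,
\[
\sum_jx_{jL}\,h_j(d(j,L))\le\rho\sum_jx_{jL}\,d(j,L)+y_LN_Lf_L .
\]

It remains to treat the penalties. By Lemma~\ref{lem:pay}, each client has either $h_j(\infty)=D_j\le\pi_j$ or $h_j(\infty)\le3w\alpha_j\le3w\pi_j$. In both cases $h_j(\infty)\le\rho\pi_j$.

Substituting these bounds into Lemma~\ref{lem:aug} and applying Lemma~\ref{lem:grid} yields
\[
\cost(S)\le F\ln\frac1w+\rho C+\sum_Lf_Ly_LN_L\le\Bigl(\mu+\ln\frac1w\Bigr)F+\rho C .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take an optimal LP solution and the parameters in the table below. The rows for $w$, $\rho$, $\gamma$ and $\theta$ are exact, and the remaining values are rounded to four decimals.

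\begin{center}
\begin{tabular}{lcc}
\toprule
 & Arbitrary lengths & Divisible lengths\\
\midrule
$w$ & $259/300$ & $147/200$\\
$\rho$ & $2.59$ & $2.31$\\
$\gamma$ & $184/75$ & $409/200$\\
$\theta$ & $777/736$ & $441/409$\\
\midrule
(A1)\quad $3w\le\rho<1+2w$ & $2.59\le2.59<2.7267$ & $2.205\le2.31<2.47$\\
(A2)\quad $\eta\ge0$ & $1.3091\ge0$ & $0.8725\ge0$\\
(A3)\quad $w\kappa\theta\le\rho-1$ & $1.4947\le1.59$ & $1.2997\le1.31$\\
(A4)\quad $3w-\eta\theta\le\rho(\kappa-\theta)$ & $1.2080\le1.5133$ & $1.2643\le1.2977$\\
\midrule
$\mu+\ln(1/w)$ & $2.5896$ & $2.3079$\\
\bottomrule
\end{tabular}
\end{center}

Both pairs are admissible, and both satisfy $\mu+\ln(1/w)\le\rho$. Theorem~\ref{thm:full} therefore gives $\cost(S)\le\rho(F+C)$.
\end{proof}

\end{document}
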